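\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ep}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
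\newcommand{\fz}{\mathfrak z}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Homogeneous models for closed locally homogeneous manifolds with invariant volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
From dimension five on, a locally homogeneous manifold need not be modelled on a homogeneous space, because its isotropy algebra may generate a non-closed subgroup. We ask whether this can happen on a closed manifold with an invariant volume form. No completeness is assumed.

In the holomorphic category we show that it cannot. In particular, every compact complex manifold with a locally homogeneous holomorphic Riemannian metric has a homogeneous model, and the model has finite second homotopy group. For closed pseudo-Riemannian manifolds of any signature we obtain a model in dimension five, and in all dimensions when the center of the Killing algebra meets its derived algebra trivially.
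\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A geometric structure on a manifold $M$ is \emph{locally homogeneous} if its local Killing fields span every tangent space. The Killing algebra $\g$ then acts infinitesimally and transitively near each point, and one would like to integrate this action to a Lie group action. Let $G$ be the simply connected group of $\g$, and $H_G$ the connected subgroup generated by the isotropy algebra $\h$. If $H_G$ is closed, then $M$ is locally isomorphic to $G/H_G$, and we say that $M$ has a \emph{homogeneous model}. This is what makes developing maps and the theory of $(G,X)$-structures available.

A model exists if $\dim M\le 4$, by a theorem of Mostow \cite{Mos50}, and if $M$ is a complete Riemannian manifold, by a theorem of Singer \cite{Si}. In dimension five there are local counterexamples, found by Kowalski \cite{Kow}; see Patrangenaru \cite{Pa} for indefinite metrics. The classifications of Dumitrescu and Zeghib in dimension three, for holomorphic \cite{DZ1} and for Lorentz metrics \cite{DZ2}, are carried out in terms of homogeneous models, and it is pointed out in \cite{DZ2} that in higher dimensions a model may be lacking.

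Singer's theorem covers closed Riemannian manifolds because they are complete. For indefinite or holomorphic metrics, compactness does not imply geodesic completeness. What remains is an invariant volume form, so the question becomes:
\begin{center}
\emph{Does a closed locally homogeneous manifold with invariant volume have a homogeneous model?}
\end{center}
We know of no earlier general answer beyond the range of the theorems of Mostow and Singer. Our results are the following.
\begin{itemize}
\item For holomorphic structures on compact complex manifolds the answer is yes, in every dimension. Moreover $\pi_2(G/H_G)$ is finite (Thm.~\ref{complex}).
\item For real structures, the Lie algebra of the closure of $H_G$ is contained in
\[
\h\oplus\big(\fz(\g)\cap[\g,\g]\big),
\]
where $\fz(\g)$ is the center (Thm.~\ref{real}). So the answer is yes whenever $\fz(\g)\cap[\g,\g]=0$, for instance if $\g$ is reductive or has trivial center.
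\item For real structures in dimension five the answer is yes, with no condition on $\g$ (Thm.~\ref{five}).
\end{itemize}
We do not settle the real case when $\dim M\ge 6$ and $\fz(\g)\cap[\g,\g]\neq0$.

In outline, $H_G$ can fail to be closed only if a certain subspace of the Lie algebra of a torus is irrational. We trap this subspace inside a \emph{rational} one, defined by the first Chern classes of the isotropy bundle of $M$. The main step is to show that, if one of the relevant Chern classes vanished, the volume form would be exact.

Obstructing compact manifolds by the exactness of the volume form is a well-known method, due to Goldman--Hirsch \cite{GH}, Kobayashi--Ono \cite{KO} and Benoist--Labourie \cite{BL}, and developed for non-reductive spaces by Morita \cite{Mo1} (see also \cite{Mo2}). In these works the model is given. What we add is a primitive of the volume form that needs no reductivity of $\g$ or $\h$ (Prop.~\ref{primitive}), and its combination with the rationality of Chern classes.

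\medskip
\noindent\textbf{Organization of the text:}
In \S\ref{sec:inf} we encode a locally homogeneous structure as a flat Cartan geometry and fix Levi decompositions. In \S\ref{sec:int} we prove the results above. The examples of \S\ref{sec:ex} show that neither compactness nor the volume form can be dropped. Two proofs are deferred to the appendix.

\medskip
\noindent\textbf{Notation and conventions:}
$M$ is connected, and ``closed'' means compact without boundary. $\K$ stands for $\R$ or $\CC$. We view $\wedge\g^*$ as the left-invariant forms on $G$. The differential $d$, the contractions $\iota_x$ and the Lie derivatives $\cL_x$ satisfy $\cL_x=d\iota_x+\iota_xd$ and $[\cL_x,\iota_y]=\iota_{[x,y]}$.

\section{Infinitesimal data}\label{sec:inf}

This section collects standard material. We attach a pair of Lie algebras to a locally homogeneous structure (\S\ref{sec:pairs}) and decompose it (\S\ref{sec:levi}).

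\subsection{Locally homogeneous structures and flat Cartan geometries}\label{sec:pairs}

\begin{defi}
A \emph{pair} $(\g,\h)$ consists of a finite dimensional real Lie algebra $\g$ and a subalgebra $\h$ containing no non-zero ideal of $\g$. We denote by $H\subset GL(\g)$ the connected subgroup with Lie algebra $\ad(\h)\cong\h$. The pair is
\begin{itemize}
\item \emph{algebraic} if $H$ is the identity component of a real algebraic subgroup of $GL(\g)$,
\item \emph{complex algebraic} if $\g$ and $\h$ are complex and $H$ is a complex algebraic subgroup,
\item \emph{unimodular} if $H$ acts on the real vector space $\g/\h$ with determinant $1$.
\end{itemize}
\end{defi}

A complex algebraic pair is algebraic, by restriction of scalars.

\begin{defi}
A \emph{$(\g,\h)$-structure} on $M$ is a principal $H$-bundle $P\to M$ with an $H$-equivariant form $\theta\in\Omega^1(P,\g)$ such that $\theta$ is an isomorphism on each tangent space, $\theta(x_P)=x$ for the fundamental vector field of every $x\in\h$, and
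\[
d\theta+\tfrac12[\theta,\theta]=0 .
\]
\end{defi}

This is a flat Cartan geometry in the sense of \cite{Sh}. The form $\theta$ embeds $\wedge\g^*$ in $\Omega(P)$, compatibly with $d$, $\iota_x$ and $\cL_x$, and we use the same symbol for an element and its image. If the pair is unimodular, a generator
\[
v\in\wedge^{top}(\g/\h)^*\subset\wedge\g^*
\]
descends to a volume form on $M$.

By a \emph{geometry} on $M$ we mean an affine connection together with finitely many tensor fields, all smooth or all holomorphic. Its Killing fields are the local vector fields preserving these data. We call it \emph{unimodular} if one of the tensors is a volume form or a non-degenerate symmetric $2$-tensor. The main examples are pseudo-Riemannian metrics and holomorphic Riemannian metrics, with their Levi-Civita connections.

\begin{lemma}\label{frames}
Let $M$ carry a locally homogeneous geometry, let $\g$ be the algebra of germs of Killing fields at a point, and let $\h$ be the isotropy algebra. Then $(\g,\h)$ is an algebraic pair, and a finite cover of $M$ has a $(\g,\h)$-structure. The pair is complex algebraic if the geometry is holomorphic, and unimodular if the geometry is.
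\end{lemma}

This goes back to Singer \cite{Si}. We recall the argument in Appendix \ref{app:frames}.

\begin{defi}
Let $G$ be the simply connected group of $\g$, and $H_G\subset G$ the connected subgroup with Lie algebra $\h$. If $H_G$ is closed, $G/H_G$ is called the \emph{homogeneous model} of the pair, or of the geometry it comes from.
\end{defi}

In that case a manifold with a $(\g,\h)$-structure has charts in $G/H_G$ with transition maps in $G$. They are obtained by integrating the pullback of $\theta$ under local sections of $P$. In the setting of Lemma \ref{frames} the charts are local isomorphisms onto a $G$-invariant geometry.

\subsection{Levi decompositions}\label{sec:levi}

Let $(\g,\h)$ be an algebraic pair. Write $H=L\ltimes U$, with $L$ reductive and $U$ unipotent, and accordingly
\[
\h=\fl\ltimes\fu,\qquad \fl=[\fl,\fl]\oplus\fc,\qquad \fc=\ft\oplus\fa .
\]
Here $\fc$ is the center of $\fl$, the group $T=\exp\ft$ is a compact torus, and $\exp\fa$ is the split part of the connected center. The multiplication $[L,L]\times T\times\exp\fa\to L$ is a finite covering. Let $\Lambda=\pi_1(T)\subset\ft$ be the kernel of the exponential map. A subspace of $\ft$ is \emph{rational} if it is spanned by elements of $\Lambda$.

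Let $\fr$ be the radical of $\g$. A fully reducible group of automorphisms of a Lie algebra preserves some Levi subalgebra \cite{Mos56}. So we can fix a decomposition
\[
\g=\fs\ltimes\fr,\qquad [\fl,\fs]\subset\fs,
\]
and we write $x=x_{\fs}+x_{\fr}$ for $x\in\g$. Correspondingly $G=S\ltimes R$. For a complex algebraic pair we choose $L$ and $\fs$ complex; then $\fa=i\ft$.

\begin{lemma}\label{levi}
\begin{itemize}
\item[a)] For $x\in\fl$, the component $x_{\fr}$ commutes with $\fs$. The map $x\mapsto x_{\fr}$ is a Lie algebra morphism on $\fl$, and $[\fl,\fl]\subset\fs$.
\item[b)] If $x\in\ft\cap[\g,\g]$, then $x_{\fr}\in\fz(\g)\cap[\g,\g]$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Both $x$ and $x_{\fs}$ normalize $\fs$, so $[x_{\fr},\fs]\subset\fs\cap\fr=0$. Hence $x\mapsto x_{\fr}$ is a morphism. Its target is solvable, so it kills the semisimple algebra $[\fl,\fl]$.

b) The operator $\ad x$ is semisimple and agrees with $\ad x_{\fs}$ on $\fs$. Thus $x_{\fs}$ is a semisimple element of $\fs$, and it acts semisimply on $\g$. As $x$ and $x_{\fs}$ commute, $\ad x_{\fr}$ is semisimple. It is also nilpotent, because $x_{\fr}\in\fr\cap[\g,\g]$, which lies in the nilradical. So $\ad x_{\fr}=0$.
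\end{proof}

\section{Integration to homogeneous models}\label{sec:int}

Throughout this section $(\g,\h)$ is an algebraic pair, decomposed as in \S\ref{sec:levi}. We proceed in three steps:
\begin{itemize}
\item \S\ref{sec:per}: relate the closure of $H_G$ to the position of $\ft\cap\fs$ with respect to the lattice $\Lambda$,
\item \S\ref{sec:chern}: bound $\fc\cap\fs$ by a rational subspace, using a closed manifold,
\item \S\ref{sec:models}: deduce the existence of models.
\end{itemize}

\subsection{The period group}\label{sec:per}

Let $\widetilde H$ be the universal cover of $H$, and let $j\colon\widetilde H\to G$ integrate the inclusion $\h\subset\g$. The image of $j$ is $H_G$, and $\Ad\circ j$ is the covering map onto $H$. Hence $\ker j\subset\pi_1(H)$, and the \emph{period group}
\[
\Per:=j(\pi_1(H))
\]
is central in $G$. Let $\fp\subset\fz(\g)$ be the Lie algebra of its closure. The group $\Per$ plays here the role that monodromy groups play in the integration of Lie algebroids \cite{CF}.

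\begin{lemma}\label{closure}
The closure of $H_G$ has Lie algebra $\h\oplus\fp$. In particular the homogeneous model exists if and only if $\fp=0$. In that case $\pi_2(G/H_G)\cong\ker j$.
\end{lemma}

\begin{proof}
Suppose that $j(h_k)$ converges in $G$. Since $H$ is closed in $GL(\g)$, the images of the $h_k$ converge in $H$. So $h_k=h_k'\gamma_k$, with $h_k'$ convergent in $\widetilde H$ and $\gamma_k\in\pi_1(H)$. Then $j(\gamma_k)$ converges too. This shows $\overline{H_G}=H_G\cdot\overline{\Per}$.

As $\overline{\Per}$ has countably many components, the Lie algebra of $\overline{H_G}$ is $\h+\fp$. The sum is direct because $\h\cap\fz(\g)=0$. Finally, if $H_G$ is closed, then $\pi_1(G)=\pi_2(G)=0$ gives $\pi_2(G/H_G)\cong\pi_1(H_G)=\ker j$.
\end{proof}

The image of $\pi_1([L,L])\times\Lambda$ has finite index in $\pi_1(H)=\pi_1(L)$. By Lemma \ref{levi}~a),
\begin{equation}\label{periods}
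j(\gamma,\lambda)\in Z(S)\cdot\exp(\lambda_{\fr})\qquad\text{for }\gamma\in\pi_1([L,L]),\ \lambda\in\Lambda .
\end{equation}
Indeed $j(\gamma)\in S$ and $\exp\lambda=\exp(\lambda_{\fs})\exp(\lambda_{\fr})$, and the $S$-component of a central element of $G$ is central in $S$.

Write $\ft_{\fr}$ for the image of $\ft$ under $x\mapsto x_{\fr}$, and similarly for subspaces of $\ft$. It is an abelian subalgebra of $\fr$. Connected Lie subgroups of a simply connected solvable group are closed and simply connected \cite[Ch.~XII]{Ho}, so $\exp\colon\ft_{\fr}\to R$ is a closed embedding.

\begin{lemma}\label{trap}
If $\ft'\subset\ft$ is a rational subspace containing $\ft\cap\fs$, then $\fp\subset\ft'_{\fr}$.
\end{lemma}

\begin{proof}
The subgroup $\Lambda+\ft'$ is closed in $\ft$, with identity component $\ft'$. It contains the kernel $\ft\cap\fs$ of $\ft\to\ft_{\fr}$. So its image $\Delta$ is closed in $\ft_{\fr}$, with identity component $\ft'_{\fr}$. Since $Z(S)$ is discrete, $Z(S)\cdot\exp\Delta$ is a closed subgroup of $G$ with Lie algebra $\ft'_{\fr}$. By \eqref{periods} it contains a finite index subgroup of $\Per$.
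\end{proof}

\subsection{Chern classes and the volume form}\label{sec:chern}

Let $(P,\theta)$ be a $(\g,\h)$-structure on a closed manifold $M$. The bundle $P/L\to M$ has contractible fiber $U$. So it is a homotopy equivalence and has a smooth section.

Extend each $\chi\in\fc^*$ to $\fl$ by zero on $[\fl,\fl]$. If $\eta$ is a connection on the principal $L$-bundle $P\to P/L$, then $d(\chi\circ\eta)$ descends to $P/L$. Its class defines the Chern--Weil map
\[
c\colon\fc^*\to H^2(P/L;\R)=H^2(M;\R).
\]
Subtracting a basic $1$-form from $\chi\circ\eta$, one sees that
\begin{equation}\label{flat}
c(\chi)=0\iff
\begin{array}{l}
\text{there is a closed $L$-invariant }\alpha\in\Omega^1(P)\\
\text{with }\alpha(x_P)=\chi(x)\text{ for all }x\in\fl .
\end{array}
\end{equation}

\begin{defi}
We denote by $\ft_M\subset\fc$ the annihilator of $\ker c$.
\end{defi}

\begin{lemma}\label{rational}
$\ft_M$ is a rational subspace of $\ft$, and $\ft_M\subset[\g,\g]$.
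\end{lemma}

\begin{proof}
Split $\fc^*=\ft^*\oplus\fa^*$. An element $\chi\in\fa^*$ is the differential of a morphism $L\to\R$. Principal $\R$-bundles are trivial, so $c(\chi)=0$. Hence $\ft_M\subset\ft$.

If $\chi\in\ft^*$ is rational on $\Lambda$, a non-zero integer multiple of $\chi$ is the differential of a morphism $L\to\R/\Z$. The corresponding multiple of $c(\chi)$ is, up to sign, the Chern class of a circle bundle. So $c|_{\ft^*}$ is defined over $\Q$, and $\ft_M$ is rational.

Finally, let $\varphi\in\g^*$ vanish on $[\g,\g]$. Then $\varphi\circ\theta$ is closed and $L$-invariant, so $c(\varphi|_{\fc})=0$ by \eqref{flat}. Hence $\varphi$ vanishes on $\ft_M$.
\end{proof}

The volume form enters through the following algebraic statement.

\begin{prop}\label{primitive}
Let $(\g,\h)$ be a unimodular algebraic pair. Let $\zeta\in\fc\cap\fs$ and $\chi\in\fc^*$ satisfy $\chi(\zeta)=1$. Then there is an $\fl$-invariant $\beta\in\wedge\g^*$ such that
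\[
d\beta=v\qquad\text{and}\qquad\iota_x\beta=0\ \text{ for all }x\in\fl\text{ with }\chi(x)=0 .
\]
\end{prop}

Prop.~\ref{primitive} is proved in Appendix \ref{app:primitive}.

\begin{thm}\label{key}
Let $(\g,\h)$ be a unimodular algebraic pair, and $M$ a closed manifold with a $(\g,\h)$-structure. Then the rational subspace $\ft_M$ satisfies
\[
\boxed{\ \fc\cap\fs\ \subset\ \ft_M\ \subset\ \ft\cap[\g,\g].\ }
\]
\end{thm}

\begin{proof}
The second inclusion is Lemma \ref{rational}. Suppose that the first one fails. Then there are $\zeta\in\fc\cap\fs$ and $\chi\in\ker c$ with $\chi(\zeta)=1$. Take $\beta$ as in Prop.~\ref{primitive} and $\alpha$ as in \eqref{flat}, and consider the form
\[
\hat\beta:=\beta-\alpha\wedge\iota_\zeta\beta
\]
on $P$. It is $L$-invariant, because $\zeta$ is central in $\fl$. It is killed by $\iota_\zeta$, and by $\iota_x$ for all $x\in\fl$ with $\chi(x)=0$. So it descends to $P/L$.

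We have $d\alpha=0$ and $d\iota_\zeta\beta=\cL_\zeta\beta-\iota_\zeta v=0$. Therefore $d\hat\beta=v$. Pulling back by a section of $P/L\to M$, we find that the volume form of $M$ is exact. This contradicts Stokes' theorem.
\end{proof}

\begin{remark}
The resulting inclusion $\fc\cap\fs\subset\ft$ is a version, for arbitrary $\g$, of a theorem of Benoist and Labourie \cite{BL}: if a homogeneous space of a semisimple algebraic group, with unimodular algebraic isotropy group, locally models a closed manifold, then the center of the isotropy group contains no non-trivial hyperbolic element.
\end{remark}

\subsection{Existence of the model}\label{sec:models}

We begin with the holomorphic case.

\begin{thm}\label{complex}
Let $(\g,\h)$ be a unimodular complex algebraic pair. If some closed manifold has a $(\g,\h)$-structure, then $H_G$ is closed in $G$ and $\pi_2(G/H_G)$ is finite.
\end{thm}

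\begin{proof}
The subspace $\fc\cap\fs$ is complex, and by Thm.~\ref{key} it lies in $\ft$. Since $\ft\cap i\ft=0$, it is zero. Lemma \ref{trap} with $\ft'=0$ gives $\fp=0$, so $H_G$ is closed by Lemma \ref{closure}.

The map $\lambda\mapsto\lambda_{\fr}$ is injective on $\Lambda$, so $j$ is injective on $\Lambda$ by \eqref{periods}. The complex semisimple group $[L,L]$ has finite fundamental group, so $\Lambda$ has finite index in $\pi_1(H)$. Hence $\pi_2(G/H_G)\cong\ker j$ is finite.
\end{proof}

\begin{thm}\label{real}
Let $(\g,\h)$ be a unimodular algebraic pair. If some closed manifold has a $(\g,\h)$-structure, then the closure of $H_G$ has Lie algebra $\h\oplus\fp$ with
\[
\fp\subset\fz(\g)\cap[\g,\g].
\]
In particular, $H_G$ is closed if $\fz(\g)\cap[\g,\g]=0$.
\end{thm}

\begin{proof}
By Thm.~\ref{key} we may apply Lemma \ref{trap} with $\ft'=\ft_M$, so $\fp\subset(\ft_M)_{\fr}$. As $\ft_M\subset\ft\cap[\g,\g]$, Lemma \ref{levi}~b) gives $(\ft_M)_{\fr}\subset\fz(\g)\cap[\g,\g]$. We conclude with Lemma \ref{closure}.
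\end{proof}

In the first dimension not covered by Mostow's theorem, the condition on the center can be removed.

\begin{thm}\label{five}
Let $(\g,\h)$ be a unimodular algebraic pair with $\dim\g/\h\le5$. If some closed manifold has a $(\g,\h)$-structure, then $H_G$ is closed in $G$.
\end{thm}

\begin{proof}
Suppose that $\fp\ne0$. Then $Y:=G/\overline{H_G}$ is a simply connected manifold of dimension at most $4$.

We first show that $Y$ is compact with positive Euler characteristic. The universal cover of $\overline{H_G}$ is $\widetilde H\times\fp$. Since $H_G$ is dense in $\overline{H_G}$, the group $\pi_1(\overline{H_G})\cong\pi_2(Y)$ projects to a dense subgroup of $\fp$. Hence $b_2(Y)\ge2$. Choose maximal compact subgroups $K'\subset\overline{H_G}$ and $K\subset G$ with $K'\subset K$. The embedding $K/K'\to Y$ is a homotopy equivalence. A closed simply connected manifold with $b_2\ge2$ has dimension at least $4$. So $Y=K/K'$ is a closed $4$-manifold, with Euler characteristic $2+b_2(Y)>0$.

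Next we show that $\fr$ acts trivially on $Y$. Otherwise let $\fv$ be the last term of the derived series of $\fr$ that acts non-trivially. It is an ideal of $\g$ and acts by commuting vector fields. The map sending $y\in Y$ to the isotropy subspace $\fv_y\subsetneq\fv$ is equivariant, so it is a fibration onto its image. The fiber through $y$ is a closed manifold preserved by $\fv$, and an element of $\fv\setminus\fv_y$ has no zero on it. So the fiber, and hence $Y$, has zero Euler characteristic, which is absurd.

Thus $\fr\subset\h\oplus\fp$. The ideal $[\fr,\fr]$ is then contained in $\h$, so it is zero. It follows that $\fr\cap[\g,\g]=[\fs,\fr]$. This $\fs$-module has no non-zero invariant vector, so $\fz(\g)\cap[\g,\g]=0$. By Thm.~\ref{real} we get $\fp=0$, a contradiction.
\end{proof}

By Lemma \ref{frames}, these theorems translate as follows.

\begin{cor}
Let $M$ be a closed manifold with a locally homogeneous unimodular geometry, with Killing algebra $\g$. Then $M$ is locally isomorphic to the homogeneous space $G/H_G$, and a finite cover of $M$ has a $(G,G/H_G)$-structure, in each of the following cases:
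\begin{itemize}
\item[a)] the geometry is holomorphic, for instance a holomorphic Riemannian metric;
\item[b)] $\fz(\g)\cap[\g,\g]=0$;
\item[c)] $\dim M\le5$.
\end{itemize}
Cases b) and c) apply to pseudo-Riemannian metrics of any signature.
\end{cor}

\section{Examples}\label{sec:ex}

All our examples are variations on Kowalski's \cite{Kow}. Let $S_0$ be a connected simple adjoint Lie group over $\K$, with Lie algebra $\fs_0$. Let $Q\subsetneq S_0$ be the identity component of an algebraic subgroup, with Lie algebra $\mathfrak q$. Let $\chi\colon Q\to\K/\Z$ be a morphism, whose differential we also denote by $\chi$. Assume that some loop in $Q$ is contractible in $S_0$ and has degree $e\ne0$ under $\chi$. For $a\in\R$ put
\[
\g=\fs_0\oplus\fs_0\oplus\K,\qquad
\h_a=\big\{\big(x_1,x_2,\chi(x_1)+a\chi(x_2)\big): x_1,x_2\in\mathfrak q\big\}.
\]
This is an algebraic pair with $H=Q\times Q$. Its period group contains $e(\Z+a\Z)\subset\K$. So for irrational $a$ there is no homogeneous model.

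The first example shows that compactness is needed in Thm.~\ref{complex}.

\begin{ep}[A holomorphic metric without a model]
Take $S_0=PGL_2(\CC)$, let $Q$ be the diagonal torus, and let $\chi\colon Q\to\CC^*\cong\CC/\Z$ be an isomorphism. Then $H$ preserves a non-degenerate quadratic form on $\g/\h_a\cong\CC^5$. This defines a locally homogeneous holomorphic Riemannian metric on a local quotient of $G$ by $H_G$. For irrational $a$ this metric has no homogeneous model. Indeed, $G$ would act on such a model, with a closed stabilizer whose Lie algebra is $\h_a$.
\end{ep}

In the next example the isotropy group is not compact, and Thm.~\ref{real} is sharp.

\begin{ep}[An arithmetic condition]
Take $S_0=PU(2,2m)$ with $m\ge1$. Let $Q\cong U(1,2m)$ be the stabilizer of a positive line in $\CC^{2,2m}$, and let $\chi=\det$. The loop $\diag(z,z^{-1},1,\dots,1)$, $|z|=1$, is contractible in $S_0$ and has degree $-(2m+2)$. The group $H$ preserves a quadratic form of signature $(5,8m)$ on
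\[
\g/\h_a\cong\CC^{1,2m}\oplus\CC^{1,2m}\oplus\R .
\]
We claim that a closed manifold with a $(\g,\h_a)$-structure exists if and only if $a$ is rational.

Necessity follows from Thm.~\ref{real}, since $\g$ is reductive. For the converse, recall that $Sp(1,m)$ acts transitively on $D=S_0/Q$ with compact stabilizers. So a torsion-free cocompact lattice $\Gamma$ of $Sp(1,m)$ gives a compact quotient of $D$, as in \cite{Ko}. Let $a=p/q$, and rescale the last summand of $\g$ by $q$. Then $\h_a$ integrates in $S_0\times S_0\times\R/\Z$ to the graph of $(h_1,h_2)\mapsto q\chi(h_1)+p\chi(h_2)$. The quotient by this graph is a circle bundle over $D\times D$, on which $\Gamma\times\Gamma$ acts freely, properly and cocompactly.
\end{ep}

The last example shows that unimodularity is needed in Thm.~\ref{complex} and Thm.~\ref{real}.

\begin{ep}[No invariant volume]
Take $S_0=PGL_2(\CC)$, let $Q$ be the upper triangular subgroup, and let $\chi$ be its projection onto the diagonal torus. The two strictly lower triangular subalgebras and the center of $\g$ span an abelian subalgebra $\CC^3$ complementary to $\h_a$. Let $M$ be a compact quotient of $\CC^3$ by a lattice. On $P=M\times H$, the form $\theta=\Ad(h^{-1})\,dz+h^{-1}dh$ is a $(\g,\h_a)$-structure, for every $a$.
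\end{ep}

\appendix
\section{Appendix}

It remains to prove Lemma \ref{frames} and Prop.~\ref{primitive}.

\subsection{Proof of Lemma \ref{frames}}\label{app:frames}

\begin{proof}
Let $n=\dim_\K M$, let $F$ be the frame bundle, and fix a frame $p$ at a point $m$. The solder form and the connection form together give a coframe $\omega$ on $F$, with values in $\K^n\oplus\mathfrak{gl}_n(\K)$. Local automorphisms of the geometry lift to $F$ and preserve $\omega$.

Near $m$ the geometry is invariant under a transitive local Lie group, so it is analytic in suitable coordinates. For an analytic connection, a linear automorphism of $T_mM$ extends to a local affine map if and only if it preserves the torsion, the curvature and all their covariant derivatives at $m$ \cite[Ch.~VI, Thm.~7.2]{KN}. The extension preserves an analytic tensor if and only if it preserves its value and all its covariant derivatives at $m$. Hence the germs of automorphisms fixing $m$ form an algebraic subgroup $\hat H\subset GL_n(\K)$.

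The images of $p$ under local automorphisms form a principal $\hat H$-subbundle of $F$. Its local sections are provided by flows of Killing fields. Let $P$ be its connected component through $p$. This is a principal bundle for the identity component $\hat H^0$, over a finite cover of $M$.

Local automorphisms act transitively on $P$. So the subspace $\g':=\omega(T_qP)$ does not depend on $q\in P$, and the $\g'$-valued coframe $\theta=\omega|_P$ has constant structure functions. These make $\g'$ into a Lie algebra for which $d\theta+\frac12[\theta,\theta]=0$. Locally, $(P,\theta)$ is thus a Lie group with its Maurer--Cartan form, and lifts of Killing fields are right-invariant vector fields. These lifts span $T_pP$, by transitivity and because one-parameter subgroups of $\hat H$ give Killing fields. Hence $\g'\cong\g$, and $\h$ corresponds to the Lie algebra of $\hat H$.

The group $\hat H$ acts on $\g'$ by restricting its algebraic representation on $\K^n\oplus\mathfrak{gl}_n(\K)$. The induced action on $\g/\h=\K^n$ is faithful. So $\h$ contains no non-zero ideal of $\g$, we have $H\cong\hat H^0$, and the pair is algebraic over $\K$. If the geometry is unimodular, the connected group $H$ preserves a volume form or a non-degenerate quadratic form on $\K^n$, so it has determinant $1$.
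\end{proof}

\subsection{Proof of Prop.~\ref{primitive}}\label{app:primitive}

\begin{proof}
We complexify all the real Lie algebras involved, keeping the notation. The real part of the form $\beta$ constructed below has the required properties. Call an even or odd operator on $\wedge\g^*$ \emph{admissible} if it commutes, in the graded sense, with $\iota_x$ and $\cL_x$ for all $x\in\fl$.

\medskip
\noindent\emph{Step 1: a grading element.}
The complexification of $H$ acts algebraically on $\g/\fr\cong\fs$, through the adjoint group of $\fs$. The image of $U$ is unipotent, and is normalized by the reductive image of $L$.

By the Borel--Tits theorem \cite{BT}, a closed unipotent subgroup of a connected complex reductive group lies in the unipotent radical of a parabolic subgroup containing its normalizer. A reductive subgroup of this parabolic subgroup lies in a Levi factor of it \cite{Mos56}. So there is a semisimple element $y\in\fs$, with integer eigenvalues on $\fs$, such that $[y,x_{\fs}]=0$ for $x\in\fl$ and $x_{\fs}\in\fn$ for $x\in\fu$. Here $\fn\subset\fs$ is the sum of the eigenspaces of $\ad y$ with positive eigenvalue. Together with Lemma \ref{levi}~a), this gives
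\begin{equation}\label{y}
[y,\fl]=0,\qquad \fu\subset\fn\oplus\fr .
\end{equation}

\medskip
\noindent\emph{Step 2: two homotopies.}
Write $\wedge\g^*=\wedge\fs^*\otimes\wedge\fr^*$. For $a\in\fs$, let $D_a$ be the action of $a$ on the second factor only. Let $(e_k)$ and $(e^k)$ be bases of $\fs$ that are dual for its Killing form, and put
\[
\kappa=\sum_k\iota_{e^k}D_{e_k},\qquad C=\sum_kD_{e^k}D_{e_k}.
\]
Then $d\kappa+\kappa d=C$. This is the usual homotopy behind Whitehead's lemma and the Hochschild--Serre decomposition \cite{HS}. Indeed, $d$ is the sum of the differential of $\fs$ with coefficients in $\wedge\fr^*$ and of the differential of $\fr$, and the latter anticommutes with $\kappa$. In particular $C$ commutes with $d$.

For $x\in\fl$ we have $[D_a,\iota_x]=0$, because $[a,x_{\fr}]=0$. We also have $[\cL_x,D_a]=D_{[x,a]}$, and $\sum e^k\otimes e_k$ is $\ad x$-invariant. So $\kappa$ and $C$ are admissible.

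The Casimir operator $C$ is diagonalizable, with kernel $\wedge\fs^*\otimes(\wedge\fr^*)^{\fs}$. The operator $\cL_y=d\iota_y+\iota_yd$ is diagonalizable too, and $\iota_y$ and $\cL_y$ are admissible by \eqref{y}. Let $E$ and $E_0$ be the spectral projections onto $\ker C$ and $\ker\cL_y$, and set
\[
\Pi=E_0E,\qquad \sigma=\kappa\,C^{-1}(1-E)+\iota_y\,\cL_y^{-1}(1-E_0)E .
\]
These operators are admissible, $\Pi$ commutes with $d$, and
\begin{equation}\label{homotopy}
1-\Pi=d\sigma+\sigma d .
\end{equation}

\medskip
\noindent\emph{Step 3: a normal form.}
Let $\fl'=\ker\chi\subset\fl$, with basis $x_1,\dots,x_r$, and let $\h'=\fl'\oplus\fu$. Let $w$ generate $\wedge^{top}\fu$, and let $\Omega=\Omega_{\fs}\wedge\Omega_{\fr}$ generate $\wedge^{top}\g^*$. Define
\[
\psi=\iota_{x_1}\cdots\iota_{x_r}\iota_w\Omega .
\]
This form generates $\wedge^{top}(\g/\h')^*$, and after rescaling we have $\iota_\zeta\psi=v$.

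Since $[\h,\h]\subset\h'$, each element of $\h$ has the same trace on $\g/\h'$ as on $\g/\h$, namely zero. So $\psi$ is $\h$-invariant. It follows that $d\psi$ is killed by $\iota_x$ for all $x\in\h'$. Its degree exceeds $\dim\g/\h'$, so $d\psi=0$.

We claim that $\psi_0:=\Pi(\iota_w\Omega)$ is $\fs$-invariant. By \eqref{y}, $w$ is a sum of terms $w'\wedge w''$, where $w'\in\wedge^p\fn$ is an eigenvector of $\ad y$ and $w''\in\wedge\fr$. Such a term contributes
\[
\pm\,\iota_{w'}\Omega_{\fs}\wedge\iota_{w''}\Omega_{\fr}
\]
to $\iota_w\Omega$. The projection $E$ replaces the second factor by an $\fs$-invariant one. The result has the same $y$-weight as $w'$, and this weight is positive if $p>0$. So only the terms with $p=0$ survive $E_0$. Thus $\psi_0\in\Omega_{\fs}\wedge(\wedge\fr^*)^{\fs}$, which proves the claim. As $\Pi$ is admissible, we obtain
\begin{equation}\label{normal}
\Pi\psi=\iota_{x_1}\cdots\iota_{x_r}\psi_0,\qquad \cL_a\psi_0=0\ \text{ for all }a\in\fs .
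\end{equation}

\medskip
\noindent\emph{Step 4: the primitive.}
The bracket $\wedge^2\fs\to\fs$ is surjective and $\fl$-equivariant. The algebra $\fl$ acts completely reducibly and fixes $\zeta\in\fs$. So there is an $\fl$-invariant bivector $\Theta=\sum a_k\wedge b_k\in\wedge^2\fs$ with $\sum[a_k,b_k]=\zeta$. The operator $I=\sum\iota_{a_k}\iota_{b_k}$ is admissible, and the Cartan relations give
\[
dI-Id=\iota_\zeta+B,\qquad B:=\sum_k\big(\iota_{b_k}\cL_{a_k}-\iota_{a_k}\cL_{b_k}\big).
\]
For $x\in\fl$, the invariance of $\Theta$ yields
\[
B\iota_x+\iota_xB=\sum_k\big(\iota_{[x,a_k]}\iota_{b_k}+\iota_{a_k}\iota_{[x,b_k]}\big)=0 .
\]
By \eqref{normal} it follows that $B\,\Pi\psi=\pm\,\iota_{x_1}\cdots\iota_{x_r}B\psi_0=0$. Since $\Pi\psi$ is closed, we get
\[
d(I\,\Pi\psi)=\iota_\zeta\Pi\psi .
\]

On the other hand, $\psi=\Pi\psi+d\sigma\psi$ by \eqref{homotopy}, and $\cL_\zeta\sigma\psi=0$. Therefore
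\[
v=\iota_\zeta\psi=d\beta,\qquad\text{where}\qquad\beta:=I\,\Pi\psi-\iota_\zeta\sigma\psi .
\]
The operators $I$, $\Pi$, $\iota_\zeta$ and $\sigma$ are admissible. The form $\psi$ is $\fl$-invariant and is killed by $\iota_x$ for $x\in\fl'$. Hence the same holds for $\beta$.
\end{proof}

\end{document}
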